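\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\DD}{\mathbb D}
\newcommand*{\MM}{\mathbb M}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\cF}{\mathscr F}
\newcommand*{\cC}{\mathscr C}
\newcommand*{\cB}{\mathscr B}
\newcommand*{\cS}{\mathscr S}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\wt}{\widetilde}
\newcommand*{\wh}{\widehat}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\newcommand*{\HS}{\mathrm{HS}}
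\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title[The Levi problem for noncommutative domains]{The Levi problem and Forster's theorem for noncommutative domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L52, 32A38, 32E40, 46H30, 47A56, 58B34}

\begin{abstract}
We develop a Stein theory for domains in the space of $d$-tuples of matrices of all sizes.
The domains are closed under direct sums and are open uniformly in the size of the matrices;
no convexity is assumed. We prove that the envelope of holomorphy of such a domain consists of the
subquotients of its points, and that this envelope is a domain of existence. In particular,
a domain closed under subquotients is automatically pseudoconvex at every level.
The holomorphic functions form a Fr\'echet-Schwartz algebra whose finite-dimensional
representations, continuous or not, are the points of the envelope. This gives a noncommutative
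version of Forster's theorem. We also prove Cartan-Thullen, Oka-Weil and corona theorems in this generality,
and we express every holomorphic function through the inverse of a linear operator pencil.
The holomorphically finitely generated algebras of the free affine space and of the free polydisk
are special cases.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Two classical theorems describe the open subsets of $\CC^d$ that can be recovered from their function algebras.
By the solution of the Levi problem (see \cite{Hor}), an open set is a domain of holomorphy exactly when it is
pseudoconvex. By Forster's theorem \cite{For}, such a set, like any Stein space, is functorially
determined by its algebra of holomorphic functions. For $d=1$ every open set qualifies.
For $d\ge 2$ functions may extend to a larger envelope of holomorphy, which can be multi-sheeted and is rarely computable.

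A.~Yu.~Pirkovskii \cite{Pir} refined Forster's theorem by identifying the algebras of Stein spaces of finite embedding
dimension with the commutative {\em holomorphically finitely generated} (HFG) algebras. These are the commutative
quotients of J.~L.~Taylor's algebras $\cF_d$ of free entire functions. He proposed to regard all HFG algebras as
noncommutative Stein spaces, and noted that the proposal had yet to be justified.
His noncommutative examples, such as the free polydisk, are defined as algebras.
A Stein theory also needs a geometric half, which starts with a set of points and decides whether it is Stein.
We supply this half for domains in the free affine space.

The points of that space are $d$-tuples of square matrices of any size, that is, finite-dimensional modules
over the free algebra. Function theory on sets of such tuples goes back to Taylor \cite{T2,T3} and was developed
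by Voiculescu \cite{Voi} and by Kaliuzhnyi-Verbovetskyi and Vinnikov \cite{KVV}, among others.
The main global results are the Oka-Weil, corona and realization theorems of Agler and McCarthy \cite{AM} and their
extensions by Ball, Marx and Vinnikov \cite{BMV}. They concern domains given by an inequality $\|\delta(X)\|<1$
with $\delta$ holomorphic, so that holomorphic convexity is present from the start.
Representations and isomorphisms of function algebras on noncommutative varieties are studied in \cite{SSS,SSSS}.
We know of no earlier criterion for a general noncommutative domain to be a domain of holomorphy.

We consider {\em uniform domains}: sets $D$ of tuples exhausted by bounded sets $K_1\subset K_2\subset\cdots$, each closed
under direct sums and unitary equivalence, such that $K_{j+1}$ contains an $\eps_j$-neighborhood of $K_j$ in the operator norm.
For example, every strict inequality $p(X,X^*)>0$ defines one. The algebra $\cO(D)$ consists of the functions
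that are bounded on each $K_j$ and agree with a free polynomial on each finite set. If $D$ is closed under
restriction to invariant subspaces, the last condition just means that the function respects intertwiners, which is the usual definition of
a noncommutative function.

\begin{theorem}
\label{thm:main}
Let $D$ be a uniform domain, let $\wt D$ be the set of all subquotients of its points, and let $\wt D_n$ be the set of
tuples of size $n$ in $\wt D$.
\begin{enumerate}
\item $\wt D$ is a uniform domain, and the restriction map $\cO(\wt D)\to\cO(D)$ is a topological isomorphism.
\item The homomorphisms $\cO(D)\to M_n$, continuous or not, are precisely the evaluations at the points of $\wt D_n$.
\item There is a function in $\cO(\wt D)$ which, for every $n$, cannot be continued across any boundary point of $\wt D_n$.
In particular, every $\wt D_n$ is pseudoconvex.
\end{enumerate}
\end{theorem}

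Thus the envelope of holomorphy is single-sheeted and has a purely algebraic description. In place of pseudoconvexity,
the criterion for a uniform domain to be Stein is that it be closed under subquotients. In this respect the free affine
space of any dimension behaves like the complex line. The main difficulty is that a general domain
comes with no holomorphic functions except polynomials. We obtain the others from the Hahn-Banach theorem.
The required estimate rests on the fact that, in the absence of relations, a perturbation of a subquotient lifts to a
perturbation of the whole module.

Section~\ref{sect:coeff} contains this estimate and part (i) of Theorem~\ref{thm:main}. In Section~\ref{sect:Levi} we construct
analogs of the function $1/(z-\lambda)$, prove parts (ii) and (iii), and deduce a Forster theorem.
In Section~\ref{sect:convex} we show that holomorphically convex hulls stay at a uniform distance from the boundary,
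and we prove Montel, Oka-Weil and corona theorems. Section~\ref{sect:real} gives a substitute for the Cauchy formula: each
$f\in\cO(D)$ is a matrix coefficient of the inverse of a linear pencil that is invertible on all of $\wt D$.
It follows that $\cO(D)$ is a localization of the free algebra in Taylor's sense whenever it is nuclear, for example whenever it is HFG.

Examples are collected in Section~\ref{sect:examples}. Pirkovskii's free polydisk algebra turns out to be the algebra of
all holomorphic functions on a uniform domain, while the algebra of the free ball is not HFG.
So the Stein class obtained from geometry is not contained in the HFG class.
We do not characterize the domains whose algebras are HFG. Nor do we treat sets that are open only at each level separately;
for them Theorem~\ref{thm:main} is false.

\section{Preliminaries and notation}
\label{sect:prelim}

Algebras are complex and unital, and homomorphisms are unital. We write $F_d=\CC\la\zeta_1,\ldots,\zeta_d\ra$ for the free
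algebra, and $\zeta_\alpha=\zeta_{\alpha_1}\cdots\zeta_{\alpha_m}$, $|\alpha|=m$ for a word $\alpha=(\alpha_1,\ldots,\alpha_m)$.
A {\em Fr\'echet-Arens-Michael algebra} is a complete algebra whose topology is given by an increasing sequence of
submultiplicative seminorms $\|\cdot\|_j$. HFG algebras are nuclear \cite{Pir}. Since nuclear operators are $2$-summing, a nuclear
Fr\'echet space has the following property: for each $j$ there are $k$ and $C$ such that all finite families $(u_l)$ satisfy
\begin{equation}
\label{nuclear}
\sum_l\|u_l\|_j^2\le C\sup\Bigl\{\Bigl\|\sum_l a_lu_l\Bigr\|_k^2:\sum_l|a_l|^2\le 1\Bigr\}.
\end{equation}

Let $\MM^d=\bigsqcup_{n\ge 1}M_n^d$. The $n$th {\em level} of $S\subseteq\MM^d$ is $S_n=S\cap M_n^d$.
A tuple $X\in M_n^d$ makes the Hilbert space $H_X=\CC^n$ into an $F_d$-module, also denoted by $X$.
We say that $X$ is a {\em subquotient} of $Y$ if it is isomorphic to $M/N$ for some submodules $N\subseteq M\subseteq Y$.
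We identify finite-dimensional Hilbert spaces with $\CC^n$ when convenient, and we count the zero module as a member of every set.
For a tuple $E$ of linear maps we put $\|E\|=\max_i\|E_i\|$ and $VEW=(VE_iW)_{i=1}^d$.
The Hilbert-Schmidt norm is denoted by $\|\cdot\|_\HS$.

\begin{definition}
\label{def:domain}
A {\em uniform domain} is a set $D\subseteq\MM^d$ together with nonempty bounded sets $K_j$ and numbers $\eps_j\in(0,1]$, $j\in\N$, such that
\begin{enumerate}
\item $D=\bigcup_jK_j$, and each $K_j$ is closed under direct sums and unitary equivalence;
\item if $Y\in K_j$ and $\|E\|\le\eps_j$, then $Y+E\in K_{j+1}$.
\end{enumerate}
The domain is {\em saturated} if it contains all subquotients of its points.
\end{definition}

\begin{remark}
Uniformity is what openness means in the Arens-Michael category. Let $A$ be a Fr\'echet-Arens-Michael algebra and $a\in A^d$.
Suppose that for each Banach algebra $B$ the tuples $\pi(a)$, where $\pi\colon A\to B$ is a continuous homomorphism, form an open subset of $B^d$.
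Let $K_j$ consist of the matrix tuples $\pi(a)$ with $\|\pi(\cdot)\|\le j\|\cdot\|_j$. Take for $B$ the $\ell^\infty$-product
of matrix algebras indexed by the pairs $(Y,E)$ with $Y\in K_j$ and $\|E\|\le 1$. Openness gives $\eps>0$ and $k$ such that all the
tuples $Y+\eps E$ lie in $K_k$. So a subsequence of $(K_j)$ satisfies Definition~\ref{def:domain}, provided that $A$ has matrix points at all.
\end{remark}

\begin{definition}
A {\em free function} on $S\subseteq\MM^d$ is a map $f\colon S\to\MM^1$ which agrees with some element of $F_d$ on each finite subset of $S$.
For a uniform domain $D$, we denote by $\cO(D)$ the algebra of free functions on $D$ with
$\|f\|_j=\sup_{Y\in K_j}\|f(Y)\|<\infty$ for all $j$.
\end{definition}

Clearly, $\cO(D)$ is a Fr\'echet-Arens-Michael algebra. It depends on the sequence $(K_j)$, which is part of the data.
We also use $\|f\|_j$ for matrices $f$ of functions; products such as $Wf(Y)V$ are then taken entrywise.

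Free functions respect intertwiners: $TY=Y'T$ implies $Tf(Y)=f(Y')T$. The converse holds if $S$ is closed under direct sums
and restriction to invariant subspaces. Indeed, for $X\in S_n$ the operator $f(X^{\oplus n})=f(X)^{\oplus n}$ then preserves the submodule
generated by $(e_1,\ldots,e_n)$, so $f(X)=p(X)$ for some $p\in F_d$; a finite set is handled by taking its direct sum.
On other domains the converse may fail \cite{AM2}.

The next lemma is standard; cf. \cite{KVV}.

\begin{lemma}
\label{lemma:Lip}
Let $f$ be a matrix of bounded free functions on $K_{j+1}$. For $Y,Y'\in K_j$ and each linear map $T\colon H_Y\to H_{Y'}$ we have
\[
\|f(Y')T-Tf(Y)\|\le\eps_j^{-1}\|f\|_{j+1}\|Y'T-TY\|.
\]
\end{lemma}
\begin{proof}
For polynomials, and hence for free functions, the upper right corner of the value of $f$ at
$\bigl(\begin{smallmatrix}Y'&t(Y'T-TY)\\0&Y\end{smallmatrix}\bigr)$ is $t(f(Y')T-Tf(Y))$.
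This tuple belongs to $K_{j+1}$ as long as $t\|Y'T-TY\|\le\eps_j$.
\end{proof}

In particular, each $f\in\cO(D)$ is continuous on every level. For small $E$ and $t\ne 0$, the corner of the value of $f$ at
$\bigl(\begin{smallmatrix}X+tE&E\\0&X\end{smallmatrix}\bigr)$ is $(f(X+tE)-f(X))/t$. Letting $t\to 0$, we see that $f$ is holomorphic on every level.

\section{Coefficients and their perturbations}
\label{sect:coeff}

Given $Y\in\MM^d$ and linear maps $V\colon\CC^b\to H_Y$ and $W\colon H_Y\to\CC^a$, we call
\[
[Y,V,W]\colon F_d\to M_{a,b},\qquad p\mapsto Wp(Y)V,
\]
a {\em coefficient} of $Y$. We write $[X]$ for $[X,1,1]$. Different triples may define the same coefficient, and
\begin{equation}
\label{sum}
[Y,V,W]+[Y',V',W']=\Bigl[Y\oplus Y',\begin{pmatrix}V\\V'\end{pmatrix},\begin{pmatrix}W&W'\end{pmatrix}\Bigr].
\end{equation}
So if $S$ is closed under direct sums, the $a\times b$ coefficients of its points form a vector space $\cC_{a,b}(S)$. It is the space of
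$a\times b$ matrices over $\cC(S)=\cC_{1,1}(S)$.

If $f$ is a free function on $S$ and $\Phi=[Y,V,W]$ with $Y\in S$, we put $\Phi(f)=Wf(Y)V$.
This does not depend on the triple, because $f$ agrees with a polynomial on any two points. For the same reason,
every linear relation between coefficients remains true when evaluated at $f$. We will use this without comment.

\begin{lemma}
\label{lemma:dual}
Every linear functional on $\cC(S)$ has the form $\varphi\mapsto\varphi(f)$ for a unique free function $f$ on $S$.
\end{lemma}
\begin{proof}
Given a functional $\lambda$, define $f(Y)$ by $wf(Y)v=\lambda([Y,v,w])$. The coefficients of finitely many points span
a finite-dimensional space of linear forms on $F_d$. On this space $\lambda$ is the evaluation at some $p\in F_d$, so $f=p$ at these points.
\end{proof}

From now on, $D$ is a uniform domain. Put
\[
B_j^{a,b}=\{[Y,V,W]\in\cC_{a,b}(D):Y\in K_j,\ \|V\|\le 1,\ \|W\|\le 1\}.
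\]
We omit the superscripts when they are clear. By \eqref{sum}, $B_j$ is absolutely convex, and
$\|f\|_j=\sup\{|\varphi(f)|:\varphi\in B_j^{1,1}\}$. Thus Lemma~\ref{lemma:dual} shows that the linear functionals on $\cC_{a,b}(D)$
which are bounded on each $B_j$ are exactly those of the form
\begin{equation}
\label{dual}
\Phi\mapsto\sum_{r,s}\Phi_{rs}(g_{rs})\qquad(g_{rs}\in\cO(D)).
\end{equation}

We next recall the minimal realization of a coefficient (see, e.g., \cite{BR}). The linear maps $\theta\colon F_d\to\CC^a$ form a module
under $(q\cdot\theta)(p)=\theta(pq)$. For an $a\times b$ coefficient $\Phi$, let $M(\Phi)$ be the submodule generated by the maps
$p\mapsto\Phi(p)\xi$, $\xi\in\CC^b$.

\begin{lemma}
\label{lemma:minimal}
If $\Phi=[Y,V,W]$, then $y\mapsto(p\mapsto Wp(Y)y)$ is a module morphism which takes the submodule of $Y$ generated by the range of $V$
onto $M(\Phi)$. In particular, $M(\Phi)$ is a subquotient of $Y$. A tuple $X$ is a subquotient of $Y$ if and only if $[X]$ is a coefficient of $Y$.
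\end{lemma}
\begin{proof}
The first assertion follows from the definitions. It gives the ``if'' part, because $M([X])\cong X$. Conversely, let $P$ be a morphism
from a submodule of $Y$ onto $X$. Then $[X]=[Y,V,W]$, where $V$ is a linear right inverse of $P$ and $W$ is a linear extension of $P$.
\end{proof}

The following operation, known in systems theory as output feedback, is our main tool.

\begin{lemma}
\label{lemma:feedback}
Let $\Phi=[Y,V,W]$ be an $a\times b$ coefficient, and let $E\in M_{b,a}^d$. Then
\[
\Phi^E=[Y+VEW,V,W]
\]
depends only on $\Phi$ and $E$. In particular, $[X]^E=[X+E]$.
\end{lemma}
\begin{proof}
Expanding the product, we get
\begin{equation}
\label{feedback}
\Phi^E(\zeta_\alpha)=\sum\Phi(\zeta_{\beta_0})E_{i_1}\Phi(\zeta_{\beta_1})\cdots E_{i_m}\Phi(\zeta_{\beta_m}),
\end{equation}
where the sum runs over all decompositions $\alpha=(\beta_0,i_1,\beta_1,\ldots,i_m,\beta_m)$, $m\ge 0$, into letters $i_l$ and possibly empty words $\beta_l$.
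\end{proof}

Recall that $\wt D$ is the set of all subquotients of points of $D$. Let $\wt K_j=\{X\in\MM^d:[X]\in jB_j\}$.
The next result contains Theorem~\ref{thm:main}~(i).

\begin{prop}
\label{prop:envelope}
The sets $\wt K_j$ make $\wt D$ into a saturated uniform domain, and restriction is a topological isomorphism $\cO(\wt D)\to\cO(D)$.
If a submodule of $X$ and the corresponding quotient belong to $\wt D$, then $X\in\wt D$.
\end{prop}
\begin{proof}
The sets $\wt K_j\supseteq K_j$ are bounded and are closed under direct sums and unitary equivalence. Their union is $\wt D$ by Lemma~\ref{lemma:minimal}.
If $X\in\wt K_j$ and $\|E\|\le\eps_j/j$, then $X+E\in\wt K_{j+1}$ by Lemma~\ref{lemma:feedback}.
Since $\cC(\wt D)=\cC(D)$, each free function $f$ on $D$ extends uniquely to $\wt D$, and the extension is bounded by $j\|f\|_j$ on $\wt K_j$.
Finally, a block triangular tuple is similar to tuples arbitrarily close to the direct sum of its diagonal blocks. This gives the last assertion.
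\end{proof}

We will identify $\cO(D)$ with $\cO(\wt D)$. Here is the main estimate. Its point is that the permitted size of the perturbation is $\eps_j$,
although the coefficient involves points of $K_k$ with arbitrarily large $k$.

\begin{prop}
\label{prop:key}
Let $j\in\N$, let $f$ be a matrix over $\cO(D)$, and let $\eta>0$. There exist $t_k>0$, $k>j$, with the following property. For all $a,b$, each $\Phi$ in
\[
U^{a,b}=\bigcup_{m>j}\Bigl(B_j^{a,b}+\sum_{k=j+1}^mt_k^2B_k^{a,b}\Bigr),
\]
and each $E\in M_{b,a}^d$ with $\|E\|\le\eps_j$, we have $\Phi^E\in\cC_{a,b}(D)$ and $\|\Phi^E(f)\|\le\|f\|_{j+1}+\eta$.
\end{prop}
\begin{proof}
Choose $t_k\le\eps_k/4$ such that $\sum_kt_k\le 1$ and
\[
\sum_{k>j}\bigl(16t_k\eps_{k+1}^{-1}\|f\|_{k+2}+t_k^2\|f\|_k\bigr)\le\eta.
\]
Write $\Phi=\sum_{k=j}^m[Y_k,V_k,W_k]$, where $Y_k\in K_k$, the maps $V_j,W_j$ are contractions, and $\|V_k\|,\|W_k\|\le t_k$ for $k>j$.
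Let $(Y^{(k)},V^{(k)},W^{(k)})$ be the triple obtained by \eqref{sum} from the terms with indices $j,\ldots,k$. Then $\|V^{(k)}\|,\|W^{(k)}\|\le 2$.
Put $Z^{(k)}=Y^{(k)}+V^{(k)}EW^{(k)}$. We have $Z^{(j)}\in K_{j+1}$. For $k>j$,
\[
\|Z^{(k)}-(Z^{(k-1)}\oplus Y_k)\|\le\|V_k\|\|W^{(k)}\|+\|V^{(k-1)}\|\|W_k\|\le 4t_k\le\eps_k.
\]
By induction, $Z^{(k-1)}\oplus Y_k\in K_k$ and $Z^{(k)}\in K_{k+1}$. Hence $\Phi^E=[Z^{(m)},V^{(m)},W^{(m)}]$ belongs to $\cC_{a,b}(D)$.

Let $x_k=W^{(k)}f(Z^{(k)})V^{(k)}$. Then $\|x_j\|\le\|f\|_{j+1}$ and $x_m=\Phi^E(f)$. Since
\[
W^{(k)}f(Z^{(k-1)}\oplus Y_k)V^{(k)}=x_{k-1}+W_kf(Y_k)V_k,
\]
Lemma~\ref{lemma:Lip} with $T=1$ yields $\|x_k-x_{k-1}\|\le 16t_k\eps_{k+1}^{-1}\|f\|_{k+2}+t_k^2\|f\|_k$. It remains to sum over $k$.
\end{proof}

The set $U^{a,b}$ is absolutely convex and absorbs each $B_k$. So every linear functional bounded on $U^{a,b}$ has the form \eqref{dual}.

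We will also need the products dual to the free difference quotients; cf. \cite{Voi}. For coefficients of matching sizes and $1\le i\le d$, put
\[
(\Phi*_i\Psi)(\zeta_\alpha)=\sum_{\alpha=(\beta,i,\gamma)}\Phi(\zeta_\beta)\Psi(\zeta_\gamma).
\]
Clearly, $(\Phi*_i\Psi)*_k\Theta=\Phi*_i(\Psi*_k\Theta)$. If $\varphi=[Y,v,w]$ and $\psi=[Y',v',w']$, then
\[
t\,\varphi*_i\psi=\Bigl[Z,\begin{pmatrix}0\\v'\end{pmatrix},\begin{pmatrix}w&0\end{pmatrix}\Bigr],
\qquad Z_k=\begin{pmatrix}Y_k&t\delta_{ik}vw'\\0&Y'_k\end{pmatrix}.
\]
Therefore $\cC(D)$ is closed under $*_i$, and
\begin{equation}
\label{prod_bound}
B_j^{1,1}*_iB_j^{1,1}\subseteq\eps_j^{-1}B_{j+1}^{1,1}.
\end{equation}
Evaluating at a word and telescoping, we also obtain
\begin{equation}
\label{telescope}
\sum_{i=1}^d\bigl(\varphi(\,\cdot\,\zeta_i)*_i\psi-\varphi*_i\psi(\zeta_i\,\cdot\,)\bigr)=\psi(1)\varphi-\varphi(1)\psi.
\end{equation}

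\section{The Levi problem and Forster's theorem}
\label{sect:Levi}

For $X\in M_n^d$, define
\[
\partial_X\colon(\cO(D)^n)^d\to\cO(D)^n,\qquad(g_1,\ldots,g_d)\mapsto\sum_{i=1}^d(g_i\zeta_i-X_ig_i).
\]
Here each $g_i$ is a column of functions, and $g_i\zeta_i$ is taken entrywise. For $d=n=1$ and $X=\lambda$, this is multiplication by $z-\lambda$.
The next theorem provides the analogs of $1/(z-\lambda)$ for $\lambda$ outside the domain and of $(f(z)-f(\lambda))/(z-\lambda)$ for $\lambda$ inside it.

\begin{theorem}
\label{thm:resolvent}
Let $X\in M_n^d$.
\begin{enumerate}
\item If $X\notin\wt D$, then the range of $\partial_X$ contains a nonzero constant column.
\item If $X\in\wt D$, then the range of $\partial_X$ contains $\xi f-f(X)\xi$ for all $f\in\cO(D)$ and $\xi\in\CC^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:envelope}, we may assume that $D=\wt D$.

(i) Define a linear map $R\colon\cC_{n,n}(D)\to\cC_{n,dn}(D)$ by
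\[
(R\Phi)(p)=\bigl(\Phi(p\zeta_1)-\Phi(p)X_1,\ \ldots,\ \Phi(p\zeta_d)-\Phi(p)X_d\bigr).
\]
If $\Phi=[Z,T,W]$ with $Z\in D$, then $R\Phi=[Z,V,W]$, where
\[
V=(Z_1T-TX_1,\ \ldots,\ Z_dT-TX_d)\colon(\CC^n)^d\to H_Z.
\]
Let $U=U^{n,dn}$ be given by Proposition~\ref{prop:key} for $j=1$, $f=0$, $\eta=1$. We claim that
\begin{equation}
\label{claim}
\Phi(1)=1\quad\Longrightarrow\quad R\Phi\notin\eps_1U.
\end{equation}

Suppose that $WT=1$ and $R\Phi=\eps_1\Psi$ with $\Psi\in U$. Let $-E_i\colon\CC^n\to(\CC^n)^d$ be the inclusion of the $i$th summand,
and put $Z'=Z+VEW$. Then
\[
Z'_iT=Z_iT-(Z_iT-TX_i)WT=TX_i,
\]
so $T\colon X\to Z'$ is a module morphism. Let $\Theta=[Z',V,W]=(R\Phi)^E$. By \eqref{feedback}, $\Theta=\eps_1\Psi^{\eps_1E}$.
Proposition~\ref{prop:key} shows that $\Theta$ is a coefficient of some point of $D$, and hence $M(\Theta)\in D$.

Since each $Z'_i-Z_i$ takes values in the range of $V$, this range generates the same submodule $M$ in $Z$ and in $Z'$, and $Z'/M=Z/M$.
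Put $X_0=T^{-1}(M)$. The module $X/X_0$ embeds into $Z/M$, so $X/X_0\in D$.
The morphism $y\mapsto(p\mapsto Wp(Z')y)$ from Lemma~\ref{lemma:minimal} maps $M$ onto $M(\Theta)$, and its composition with $T$ is injective because $WT=1$.
Thus $X_0$ embeds into $M(\Theta)$, so $X_0\in D$. By Proposition~\ref{prop:envelope}, $X\in D$. This contradiction proves \eqref{claim}.

The set $\{R\Phi:\Phi(1)=1\}$ is a nonempty affine subspace on which the Minkowski functional of $U$ is at least $\eps_1$.
By the Hahn-Banach theorem, there is a linear functional $\lambda$ on $\cC_{n,dn}(D)$ which is bounded on $U$ and equals $1$ on this subspace.
Then $\lambda(R\Phi)=0$ whenever $\Phi(1)=0$, so
\[
\lambda(R\Phi)=\sum_{r,s}c_{rs}\Phi_{rs}(1)\qquad(\Phi\in\cC_{n,n}(D))
\]
for a scalar matrix $(c_{rs})$ of trace $1$. On the other hand, $\lambda$ has the form \eqref{dual} for some $n\times dn$ matrix over $\cO(D)$.
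Cut the $r$th row of this matrix into $d$ pieces, and regard them as columns $g_{r,1},\ldots,g_{r,d}\in\cO(D)^n$. The definition of $R$ gives
\[
\lambda(R\Phi)=\sum_{r,s}\Phi_{rs}\bigl(\partial_X(g_{r,1},\ldots,g_{r,d})_s\bigr).
\]
As the entries $\Phi_{rs}\in\cC(D)$ are arbitrary, $\partial_X(g_{r,1},\ldots,g_{r,d})$ is the constant column $(c_{rs})_{s=1}^n$. It is nonzero for some $r$.

(ii) Let $\psi_s=[X,\xi,e_s^*]$. By \eqref{prod_bound} and \eqref{dual}, there are $g_{is}\in\cO(D)$ with $\varphi(g_{is})=(\varphi*_i\psi_s)(f)$ for all $\varphi\in\cC(D)$.
Put $g_i=(g_{is})_{s=1}^n$. Since $\psi_s(\zeta_i\,\cdot\,)=\sum_t(X_i)_{st}\psi_t$, identity \eqref{telescope} yields
\[
\varphi\bigl(\partial_X(g_1,\ldots,g_d)_s\bigr)=\xi_s\varphi(f)-\varphi(1)(f(X)\xi)_s
\]
for all $\varphi$, as required.
\end{proof}

We can now prove the remaining parts of Theorem~\ref{thm:main}.

\begin{theorem}
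\label{thm:reps}
Every homomorphism $\pi\colon\cO(D)\to M_n$ has the form $f\mapsto f(X)$ for a unique $X\in\wt D_n$. In particular, $\pi$ is continuous.
\end{theorem}
\begin{proof}
The only possible choice is $X_i=\pi(\zeta_i)$. Define $\ell\colon\cO(D)^n\to\CC^n$ by $\ell(h)=\sum_s\pi(h_s)e_s$. For each column $g$,
\[
\ell(g\zeta_i)=\sum_{s,t}(X_i)_{ts}\pi(g_s)e_t=\ell(X_ig).
\]
Hence $\ell\circ\partial_X=0$. Since $\ell$ is the identity on constant columns, Theorem~\ref{thm:resolvent}~(i) shows that $X\in\wt D$.
Part (ii) then gives $\pi(f)\xi-f(X)\xi=0$ for all $f$ and $\xi$.
\end{proof}

Let $D\subseteq\MM^d$ and $D'\subseteq\MM^{d'}$ be saturated uniform domains. By a {\em morphism} $D\to D'$ we mean a tuple $F\in\cO(D)^{d'}$ such that
$F(D)\subseteq D'$ and each $f\in\cO(D')$ is bounded on each $F(K_j)$.

\begin{corollary}
\label{cor:Forster}
The functor $D\mapsto\cO(D)$ is an anti-equivalence between the category of saturated uniform domains and a full subcategory of the category of algebras.
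All homomorphisms in this subcategory are continuous.
\end{corollary}
\begin{proof}
A morphism $F$ induces the homomorphism $f\mapsto f\circ F$, from which it is recovered by evaluating at the coordinates.
Conversely, let $\theta\colon\cO(D')\to\cO(D)$ be a homomorphism, and let $F$ be the image of the tuple of coordinates.
Applying Theorem~\ref{thm:reps} to $f\mapsto\theta(f)(X)$, we get $F(X)\in D'$ and $\theta(f)(X)=f(F(X))$ for each $X\in D$.
So $F$ is a morphism inducing $\theta$, and $\theta$ is continuous by the closed graph theorem.
\end{proof}

\begin{theorem}
\label{thm:Levi}
There exists $f\in\cO(D)$ with the following property. For each $n$ and each open ball $P\subset M_n^d$ not contained in $\wt D_n$,
the function $f$ is unbounded on every connected component of $P\cap\wt D_n$. Consequently, each $\wt D_n$ is pseudoconvex.
\end{theorem}
\begin{proof}
Let $G$ be such a component. Since $P$ is connected, there is a sequence $X^{(k)}\in G$ converging to a point $X\in P\setminus\wt D_n$.
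If all $f\in\cO(D)$ were bounded on $G$, then the limit of $f(X^{(k)})$ along a free ultrafilter would define a homomorphism $\cO(D)\to M_n$
taking $\zeta_i$ to $X_i$. This contradicts Theorem~\ref{thm:reps}. So the functions bounded on $G$ form a proper subspace of $\cO(D)$.
It is an $F_\sigma$-set, and hence is meager.

It suffices to consider balls with rational centers and radii, because $G$ contains a component of $P'\cap\wt D_n$ whenever $X\in P'\subseteq P$.
This leaves countably many sets $G$, and Baire's theorem gives $f$. Each component of $\wt D_n$ is then a domain of holomorphy, and so is pseudoconvex \cite{Hor}.
\end{proof}

\section{Holomorphic convexity and approximation}
\label{sect:convex}

The {\em holomorphically convex hull} of $K_j$ is
\[
\wh K_j=\{X\in\wt D:\|f(X)\|\le\|f\|_j\text{ for all matrices $f$ over }\cO(D)\}.
\]
It is bounded and is closed under direct sums and unitary equivalence. It is also closed under passage to submodules and quotient modules
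with their induced Hilbert norms. Our first goal is the analog of the Cartan-Thullen theorem, which says that the hull of a set is no closer to the boundary than the set itself.
The following lemma is the standard separation argument of matrix convexity \cite{EW,ER}.

\begin{lemma}
\label{lemma:EW}
Let $\lambda$ be a functional of the form \eqref{dual} on $\cC_{n,n}(D)$ with $|\lambda|\le 1$ on $B_j$. Then $|\lambda([X])|\le 1$ for each $X\in\wh K_j$ of size $n$.
\end{lemma}
\begin{proof}
On the compact convex set of pairs of positive $n\times n$ matrices of trace $1$, consider the affine functions
\[
(\rho,\sigma)\mapsto\tr(\rho WW^*)+\tr(\sigma V^*V)-2\operatorname{Re}\lambda([Y,V,W])\qquad(Y\in K_j).
\]
They form a convex cone by \eqref{sum}, and each has maximum at least $(\|W\|-\|V\|)^2\ge 0$. By the minimax theorem, they are all nonnegative at one point $(\rho,\sigma)$.
Fix $t>0$, and put $P=(\rho+t)^{1/2}$ and $Q=(\sigma+t)^{1/2}$. Rescaling $V$ and $W$, we obtain $|\lambda([Y,V,W])|\le\|PW\|_\HS\|VQ\|_\HS$ for $Y\in K_j$.
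This means that the matrix $g$ corresponding by \eqref{dual} to $\lambda'(\Phi)=\lambda(P^{-1}\Phi Q^{-1})$ satisfies $\|g\|_j\le 1$. Hence
\[
|\lambda([X])|=|\lambda'([X,Q,P])|\le\|g(X)\|\|P\|_\HS\|Q\|_\HS\le 1+nt.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:CT}
If $X\in\wh K_j$ and $\|E\|\le\eps_j$, then $X+E\in\wh K_{j+1}$.
\end{theorem}
\begin{proof}
Let $n$ be the size of $X$. Fix a matrix $f$ over $\cO(D)$ and $\eta>0$, and take $U=U^{n,n}$ from Proposition~\ref{prop:key}.
If $[X]\notin U$, then there is a linear functional $\lambda$ with $|\lambda|\le 1$ on $U$ and $\lambda([X])\ge 1$.
As $U\supseteq(1+t_{j+1}^2)B_j$, this contradicts Lemma~\ref{lemma:EW}. Thus $[X]\in U$.
It follows that $[X+E]=[X]^E$ belongs to $\cC_{n,n}(D)$, so $X+E\in\wt D$, and that $\|f(X+E)\|\le\|f\|_{j+1}+\eta$.
\end{proof}

In particular, the sets $\wh K_j$ again define a uniform domain. Next we prove a Montel theorem which is uniform in the size of the matrices.
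The cutoff used in the proof is the familiar quasicentral one; cf. \cite{Arv}.

\begin{prop}
\label{prop:Montel}
For each $j$ and $\eta>0$ there are $\varphi_1,\ldots,\varphi_s\in B_j^{1,1}$ such that every bounded free function $f$ on $K_{j+1}$ satisfies
\[
\|f\|_j\le\eta\|f\|_{j+1}+\max_l|\varphi_l(f)|.
\]
In particular, $\cO(D)$ is a Schwartz space.
\end{prop}
\begin{proof}
Let $r$ be a bound for $K_j$, and fix $N\in\N$. Consider $Y\in K_j$ and vectors $v,w\in H_Y$ of norm at most $1$.
Let $H_0$ be the span of $v,w$, let $H_{k+1}=H_k+\sum_i(Y_iH_k+Y_i^*H_k)$, and let $P_k$ be the orthogonal projection onto $H_k$.
Put $e=\frac1N\sum_{k=0}^{N-1}P_k$. With $Q_k=P_k-P_{k-1}$ and $P_{-1}=0$, we have
$Y_iP_k-P_kY_i=Q_{k+1}Y_iQ_k-Q_kY_iQ_{k+1}$. Therefore
\[
\|Ye-eY\|\le 2r/N,\qquad ev=v,\qquad ew=w.
\]
Since $\dim H_N\le m=2(2d+1)^N$, there is a map $J\colon H_Y\to\CC^m$ with $J^*J=P_N$.
The data $(JYJ^*,Jv,Jw)$ range over a bounded subset of a finite-dimensional space. Choose finitely many triples $(Y,v,w)$ whose data form
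a $1/N$-net in this subset, and let $\varphi_l$ be the corresponding coefficients $[Y,v,w^*]$.

Suppose that the data of $(Y,v,w)$ and $(Y',v',w')$ differ by at most $1/N$ in each component. The contraction $T=e'J'^*Je$ satisfies
$\|Tv-v'\|\le 1/N$ and $\|T^*w'-w\|\le 1/N$. Moreover, $Y'T-TY$ equals
\[
(Y'e'-e'Y')J'^*Je+e'J'^*(J'Y'J'^*-JYJ^*)Je+e'J'^*J(Ye-eY),
\]
so its norm is at most $(4r+1)/N$. By Lemma~\ref{lemma:Lip},
\[
|\la f(Y')v',w'\ra-\la f(Y)v,w\ra|\le\frac1N\Bigl(2+\frac{4r+1}{\eps_j}\Bigr)\|f\|_{j+1}.
\]
For large $N$ this gives the required inequality. It implies that the unit ball of $\|\cdot\|_{j+1}$ is precompact for $\|\cdot\|_j$.
\end{proof}

\begin{theorem}
\label{thm:OW}
Every bounded free function on $\wh K_{j+1}$ is a uniform limit on $\wh K_j$ of functions from $\cO(D)$.
\end{theorem}
\begin{proof}
Let $f$ be a free function bounded by $1$ on $\wh K_{j+1}$. It suffices to find, for each $Z\in\wh K_j$, a function $g\in\cO(D)$ with $g(Z)=f(Z)$ and $\|g\|_{j+1}\le 2$.
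Indeed, Proposition~\ref{prop:Montel} applies to the sets $\wh K_j$ by Theorem~\ref{thm:CT}. If $Z$ is the direct sum of the points underlying the $\varphi_l$,
then $\|f-g\|\le 3\eta$ on $\wh K_j$.

By duality in the finite-dimensional space $\{g(Z):g\in\cO(D)\}$, we only need to check that $|\varphi(f)|\le 1$ whenever $\varphi$ is a sum of scalar coefficients of $Z$
and $|\varphi(g)|\le\|g\|_{j+1}$ for all $g\in\cO(D)$. Extend $\varphi$ to a contractive functional on the $C^*$-algebra of bounded families in
$\prod_{Y\in K_{j+1}}\cB(H_Y)$. We obtain $\varphi(g)=\la\sigma(g)v,w\ra$, where $\sigma$ comes from a unital $*$-representation of this $C^*$-algebra and $\|v\|,\|w\|\le 1$.
Consider the invariant subspaces
\[
M=\overline{\sigma(\cO(D))v},\qquad N=\{x\in M:\sigma(\cO(D))x\perp w\}.
\]
If $g(Z)=0$, then $\sigma(g)v\in N$. So $M/N$ is finite-dimensional. By Theorem~\ref{thm:reps}, $\cO(D)$ acts on it by evaluation at some $X\in\wt D$.
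This action is a compression of $\sigma$, whence $X\in\wh K_{j+1}$. Finally, $\varphi=[X,Pv,(Pw)^*]$, where $P$ is the orthogonal projection onto $M\ominus N$.
Therefore $|\varphi(f)|\le\|f(X)\|\le 1$.
\end{proof}

For sets of the form $\{\|\delta(X)\|<1\}$, corona theorems of the following kind are proved in \cite{AM,BMV} by means of realization formulas.
The duality of Lemma~\ref{lemma:dual} makes the defining function unnecessary.

\begin{theorem}
\label{thm:corona}
Let $K\subseteq\MM^d$ be closed under direct sums, unitary equivalence, and quotient modules with the quotient norm.
Let $h,f_1,\ldots,f_a$ be free functions with $h^*h\le\sum_if_i^*f_i$ at each point of $K$. Then there are free functions $g_1,\ldots,g_a$ such that
$h=\sum_ig_if_i$ and $\sum_ig_ig_i^*\le 1$ on $K$.
\end{theorem}
\begin{proof}
By \eqref{sum}, $\mu(\Psi)=\inf\{\|V\|_\HS\|w\|:\Psi=[Y,V,w],\ Y\in K\}$ is a seminorm on $\cC_{1,a}(K)$.
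For $\varphi=[Z,v,w_0]\in\cC(K)$, let $R\varphi\in\cC_{1,a}(K)$ have entries $\varphi(\,\cdot\,f_i)=[Z,f_i(Z)v,w_0]$. We claim that $|\varphi(h)|\le\mu(R\varphi)$.

Suppose that $R\varphi=[Y,V,w]$, where $Y\in K$ and $V$ has columns $u_i$. The form $(w,w_0)$ on $Y\oplus Z$ vanishes on the submodule generated by the vectors
$(u_i,-f_i(Z)v)$. Let $Q\in K$ be the quotient by this submodule, and let $x$ be the class of $(0,v)$. Then $f_i(Q)x$ is the class of $(u_i,0)$,
so $\|h(Q)x\|\le\|V\|_\HS$. Applying the form $(w,w_0)$, we get
\[
|\varphi(h)|\le(\|w\|^2+\|w_0\|^2)^{1/2}\|V\|_\HS.
\]
Replacing $(v,w_0)$ by $(tv,w_0/t)$ and letting $t\to\infty$ proves the claim.

By the Hahn-Banach theorem, there is a functional $\lambda$ with $|\lambda|\le\mu$ and $\lambda(R\varphi)=\varphi(h)$.
By Lemma~\ref{lemma:dual}, $\lambda(\Psi)=\sum_i\Psi_i(g_i)$ for some free functions $g_i$. The two properties of $\lambda$ are the two required properties of the $g_i$.
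\end{proof}

\begin{corollary}
Functions $f_1,\ldots,f_a\in\cO(D)$ generate $\cO(D)$ as a left ideal if and only if $\sum_if_i^*f_i$ is bounded below by a positive constant on each $\wh K_j$.
\end{corollary}
\begin{proof}
Necessity is clear. For sufficiency we follow Arens \cite{Arens}. Let $f$ be the column $(f_i)$.
By Theorems~\ref{thm:corona} and~\ref{thm:OW}, there are constants $C_j\ge 1$ such that $\|1-gf\|_j$ can be made arbitrarily small by rows $g$ over $\cO(D)$ with $\|g\|_j\le C_j$.
Put $r_0=1$, and choose such rows $g^{(j)}$ inductively so that $r_j=r_{j-1}(1-g^{(j)}f)$ satisfies $\|r_j\|_j\le 2^{-j}/C_{j+1}$.
Then $g=\sum_{j\ge 1}r_{j-1}g^{(j)}$ converges, and $gf=\sum_{j\ge 1}(r_{j-1}-r_j)=1$.
\end{proof}

\section{Realizations and localizations}
\label{sect:real}

In one variable, the Cauchy formula expresses a holomorphic function through the resolvent of a multiplication operator.
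For noncommutative functions, formulas of this kind are known on the domains $\{\|\delta(X)\|<1\}$ \cite{AM,BMV}, as well as
for germs and for entire functions \cite{AMS}. We now prove one for every uniform domain.

We use the following form of the Christensen-Sinclair theorem \cite{CS}, due to Paulsen and Smith \cite{PS} (see also \cite[Section 9.4]{ER}).
Let $\omega$ be a $(k+1)$-linear form on an operator space, and suppose that its amplifications to square matrices, defined by the rule of matrix multiplication, are contractive. Then
$\omega(\varphi_0,\ldots,\varphi_k)=Q_0(\varphi_0)\cdots Q_k(\varphi_k)$, where each $Q_l$ is a complete contraction into $\cB(H_{l+1},H_l)$, the $H_l$ are Hilbert spaces, and $H_0=H_{k+1}=\CC$.

\begin{lemma}
\label{lemma:rep}
For each $f\in\cO(D)$ there are a Hilbert space $H$, a vector $b\in H$, and linear maps $q\colon\cC(D)\to H$ and $S_1,\ldots,S_d\colon\cC(D)\to\cB(H)$ such that
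\[
b^*q(\varphi)=\varphi(f),\qquad S_i(\varphi)q(\psi)=q(\varphi*_i\psi),\qquad S_i(\varphi)S_k(\psi)=S_k(\varphi*_i\psi).
\]
For each $j$, the entrywise extensions of $q$ and $S_i$ are bounded on $B_j^{n,n}$, uniformly in $n$.
\end{lemma}
\begin{proof}
Take the sets $U^{n,n}$ from Proposition~\ref{prop:key} for $j=1$ and $\eta=1$, and put $C=\|f\|_2+1$. These sets are stable under direct sums and under multiplication
by contractive scalar matrices. By Ruan's theorem \cite[Section 2.3]{ER}, their Minkowski functionals make $\cC(D)$, modulo the null space, into an operator space.

For a word $\alpha$ of length $k\ge 0$, let
\[
\omega_\alpha(\varphi_0,\ldots,\varphi_k)=(\varphi_0*_{\alpha_1}\varphi_1*_{\alpha_2}\cdots*_{\alpha_k}\varphi_k)(f).
\]
Given $\Phi_0,\ldots,\Phi_k\in U^{n,n}$, put $\Phi=\Phi_0\oplus\cdots\oplus\Phi_k$. Let $E_i$ have the block $\eps_11_n$ in position $(l-1,l)$ if $\alpha_l=i$, and zeros elsewhere.
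By \eqref{feedback}, the $(0,k)$ block of $\Phi^E$ is $\eps_1^k\Phi_0*_{\alpha_1}\cdots*_{\alpha_k}\Phi_k$. Since $\|\Phi^E(f)\|\le C$, the amplifications of $\omega_\alpha$ have norm at most $C\eps_1^{-k}$. Hence
\[
\omega_\alpha(\varphi_0,\ldots,\varphi_k)=C\eps_1^{-k}Q_{\alpha,0}(\varphi_0)\cdots Q_{\alpha,k}(\varphi_k)
\]
with complete contractions $Q_{\alpha,l}$ into $\cB(H_{\alpha,l+1},H_{\alpha,l})$.

Let $G=\bigoplus_\alpha\bigoplus_{l=0}^{|\alpha|}H_{\alpha,l}$ and $G'=\bigoplus_\alpha\bigoplus_{l=1}^{|\alpha|+1}H_{\alpha,l}$, and let $Q(\varphi)\colon G'\to G$ be the direct sum of the $Q_{\alpha,l}(\varphi)$.
Let $T_i\colon G\to G'$ act on $H_{\alpha,l}$ as multiplication by $2d/\eps_1$ if $l\ge 1$ and $\alpha_l=i$, and as zero otherwise.
Let $b\in G$ have the components $(2d)^{-|\alpha|/2}$ in $H_{\alpha,0}$, and let $c\in G'$ have the components $C(2d)^{-|\alpha|/2}$ in $H_{\alpha,|\alpha|+1}$, all other components being zero.
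Both families are square summable, and
\begin{equation}
\label{moments}
b^*Q(\varphi_0)T_{\alpha_1}Q(\varphi_1)\cdots T_{\alpha_k}Q(\varphi_k)c=\omega_\alpha(\varphi_0,\ldots,\varphi_k).
\end{equation}

Let $\cS$ be the unital algebra generated by the operators $Q(\varphi)T_i$. Let $M$ be the closed span of $\cS Q(\cC(D))c$, let $N=\{x\in M:b^*\cS x=0\}$, and put $H=M/N$.
The form $b^*$ descends to $H$. Define $q(\varphi)$ to be the class of $Q(\varphi)c$, and $S_i(\varphi)$ to be the operator induced by $Q(\varphi)T_i$.
The first identity is \eqref{moments} for $k=0$. By \eqref{moments} and associativity, both sides of the second identity have the same values under all forms in $b^*\cS$, so they are equal.
Consequently, the range of $q$ is dense, and the third identity follows from the second. The last assertion holds because $B_j^{n,n}$ lies in a multiple of $U^{n,n}$ independent of $n$.
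\end{proof}

\begin{theorem}
\label{thm:real}
For each $f\in\cO(D)$ there exist bounded operators $A_0,\ldots,A_d$ on a Hilbert space and vectors $u,v$ in it such that the pencil
$L(X)=A_0\otimes 1+\sum_iA_i\otimes X_i$ is invertible for all $X\in\wt D$, the inverse is bounded on each $K_j$, and
\[
f(X)=(u^*\otimes 1)L(X)^{-1}(v\otimes 1)\qquad(X\in\wt D).
\]
\end{theorem}
\begin{proof}
Assume that $D=\wt D$, and apply Lemma~\ref{lemma:rep}. For $Y,Z\in D$ of the same size, telescoping gives
\[
[Y]-[Z]=\sum_i[Y]*_i\bigl((Y_i-Z_i)[Z]\bigr)=\sum_i[Z]*_i\bigl((Y_i-Z_i)[Y]\bigr).
\]
Put $P=\sum_iS_i([Y])(1\otimes(Y_i-Z_i))$ and $R=\sum_iS_i([Z])(1\otimes(Y_i-Z_i))$. Applying $S_k$ and $q$, we obtain
\begin{gather*}
S_k([Y])-S_k([Z])=PS_k([Z])=RS_k([Y]),\\
q([Y])-q([Z])=Rq([Y]).
\end{gather*}
Hence $P-R=PR=RP$, which means that $(1-R)^{-1}=1+P$, and
\[
f(Y)=(b^*\otimes 1)(1-R)^{-1}q([Z]).
\]
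Now fix $Z^0\in K_1$, of size $m$ say. For $X\in D_n$, take $Y=1_m\otimes X$ and $Z=Z^0\otimes 1_n$. Then $L(X)=1-R$ is a linear pencil in $X$ whose coefficients
lie in $\cB(H\otimes\CC^m)$ and do not depend on $n$. Its inverse $1+P$ is bounded for $X\in K_j$.
Since $f(Y)=1_m\otimes f(X)$, the vectors $u=b\otimes e_1$ and $v=q([Z^0])e_1$ are as required.
\end{proof}

\begin{corollary}
For each saturated uniform domain $D$ there is a linear operator pencil $L$ such that every $D_n$ is a union of connected components of $\{X\in M_n^d:L(X)\text{ is invertible}\}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:real} to the function from Theorem~\ref{thm:Levi}. The resulting pencil cannot be invertible at a boundary point of $D_n$.
\end{proof}

Taylor's approach to functional calculus \cite{T2} is based on {\em localizations}, also known as homological epimorphisms. For a Fr\'echet algebra $A$, a homomorphism $F_d\to A$ is a localization
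if the following complex is split exact as a complex of Fr\'echet spaces:
\begin{equation}
\label{Taylor}
0\to(A\Ptens A)^d\xrightarrow{\varkappa}A\Ptens A\xrightarrow{\mu}A\to 0.
\end{equation}
Here $\Ptens$ is the completed projective tensor product, $\mu$ is the multiplication, and $\varkappa$ takes $f\otimes g$ in the $i$th summand to $f\zeta_i\otimes g-f\otimes\zeta_ig$.

\begin{corollary}
\label{cor:loc}
If $A=\cO(D)$ is nuclear, in particular if it is HFG, then $F_d\to A$ is a localization.
\end{corollary}
\begin{proof}
Given $f\in A$, apply Lemma~\ref{lemma:rep} and choose an orthonormal basis $(e_l)$ of $H$. Fix $i$, and define $u_l,v_l\in A$ by
$\varphi(u_l)=b^*S_i(\varphi)e_l$ and $\psi(v_l)=e_l^*q(\psi)$. Since $S_i$ and $q$ are bounded on each $B_k$, \eqref{nuclear} shows that $\sum_l\|u_l\|_j^2$ and $\sum_l\|v_l\|_j^2$ are finite for all $j$.
So $\Delta_if=\sum_lu_l\otimes v_l$ belongs to $A\Ptens A$, and
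\[
(\varphi\otimes\psi)(\Delta_if)=(\varphi*_i\psi)(f)\qquad(\varphi,\psi\in\cC(D)).
\]
By nuclearity, the functionals $\varphi\otimes\psi$ separate the points of $A\Ptens A$. Hence $\Delta_i$ is a well-defined linear map, continuous by the closed graph theorem.
Pairing with $\varphi\otimes\psi$ also reduces the identities
\begin{gather*}
\varkappa(\Delta_1f,\ldots,\Delta_df)=f\otimes 1-1\otimes f,\\
\Delta_k(f\zeta_i)=(\Delta_kf)(1\otimes\zeta_i)+\delta_{ik}f\otimes 1
\end{gather*}
to the case $f=\zeta_\alpha$, where they are clear. Put $s(f\otimes g)=((\Delta_if)(1\otimes g))_{i=1}^d$ and $t(f)=1\otimes f$. Then $s\varkappa=1$, $\varkappa s+t\mu=1$, and $\mu t=1$, so \eqref{Taylor} splits.
\end{proof}

\section{Examples}
\label{sect:examples}

\subsection{Domains given by inequalities}
Let $p$ be a self-adjoint matrix of free polynomials in the variables and their adjoints. It is Lipschitz on bounded sets, uniformly in the size of the matrices.
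So $D=\{X:p(X,X^*)>0\}$, if nonempty, is a uniform domain, exhausted by the sets $\{\|X\|\le j,\ p(X,X^*)\ge 1/j\}$ for large $j$.
This includes the domains $\{\|\delta(X)\|<1\}$ of \cite{AM}, but the levels of $D$ need not be pseudoconvex.

Uniformity cannot be replaced by openness at each level. Consider the tuples that do not have $0\in\CC^d=M_1^d$ as a subquotient.
They form a set closed under direct sums and subquotients, whose levels are open because flag manifolds are compact.
Its first level is $\CC^d\setminus\{0\}$, which is not pseudoconvex for $d\ge 2$.

\subsection{Perturbations of commuting normal matrices}
Let $C\subset\CC^d$ be a nonempty compact set, and let $\eps>0$. Let $D$ consist of the tuples at distance less than $\eps$ from a commuting tuple of normal matrices with joint spectrum in $C$.
Bounding the distance by $(1-2^{-j})\eps$ makes $D$ a uniform domain. By Theorem~\ref{thm:Levi}, the one-dimensional subquotients of these tuples form a pseudoconvex open neighborhood of $C$ in $\CC^d$.
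If $d\ge 2$ and $C$ is the unit sphere, this neighborhood must contain the unit ball, however small $\eps$ is.
Thus the classical Hartogs phenomenon is still present, and it is accounted for by subquotients of nearly commuting matrices.

\subsection{Free polydisk}
Let $R\in(0,+\infty]^d$. In \cite{Pir}, the HFG algebra $\cF(\DD_R^d)$ is defined as the Arens-Michael free product of the algebras of holomorphic functions on the disks $\{|z|<R_i\}$.
It is shown there to consist of the series $a=\sum_\alpha c_\alpha\zeta_\alpha$ for which the norms
\[
\|a\|_{\rho,\tau}=\sum_\alpha|c_\alpha|\rho_\alpha\tau^{r(\alpha)}\qquad(0<\rho_i<R_i,\ \tau\ge 1)
\]
are finite; these norms define its topology. Here $\rho_\alpha=\prod_l\rho_{\alpha_l}$, and $r(\alpha)$ is the number of runs (maximal blocks of equal letters) in $\alpha$. If all $R_i$ are infinite, this algebra is $\cF_d$.

Let $D$ be the set of tuples $X$ such that the spectral radius of $X_i$ is less than $R_i$ for each $i$. Choose positive numbers $\rho_i^{(j)}$ strictly increasing to $R_i$, and put
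\[
K_j=\{X:\|X_i^k\|\le j(\rho_i^{(j)})^k\text{ for all }i,k\}.
\]
For $X\in K_j$, expansion of the power gives $\|(X_i+E_i)^k\|\le j(\rho_i^{(j)}+j\|E\|)^k$. So $D$ is a saturated uniform domain.

\begin{prop}
Evaluation of series is a topological isomorphism $\cF(\DD_R^d)\to\cO(D)$.
\end{prop}
\begin{proof}
Clearly, $\|a\|_j\le\|a\|_{\rho^{(j)},j}$. Conversely, fix $j$ and a word $\alpha$ of length $m$. On the space with basis $e_0,\ldots,e_m$, let $Y_ie_l=t_le_{l-1}$ if $l\ge 1$ and $\alpha_l=i$, and $Y_ie_l=0$ otherwise.
Here $t_l=j\rho^{(j)}_{\alpha_l}$ if a run of $\alpha$ begins at $l$, and $t_l=\rho^{(j)}_{\alpha_l}$ if not. Then $Y\in K_j$ and
$[Y,e_m,e_0^*]=\rho^{(j)}_\alpha j^{r(\alpha)}\chi_\alpha$, where $\chi_\alpha$ extracts the coefficient of $\zeta_\alpha$ from a polynomial.
Hence, for $f\in\cO(D)$, the numbers $c_\alpha=\chi_\alpha(f)$ satisfy $|c_\alpha|\rho^{(j)}_\alpha j^{r(\alpha)}\le\|f\|_j$.
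Given $\rho$ and $\tau$, choose $\theta<1$ with $\rho_i\le\theta\rho_i^{(j)}$ for all $i$ and all large $j$. The series $a=\sum_\alpha c_\alpha\zeta_\alpha$ satisfies
\[
\|a\|_{\rho,\tau}\le\|f\|_j\sum_\alpha\theta^{|\alpha|}(\tau/j)^{r(\alpha)}\le\|f\|_j\sum_{r\ge 0}\Bigl(\frac{d\tau\theta}{j(1-\theta)}\Bigr)^r\le 2\|f\|_j
\]
for large $j$. Thus $f\mapsto a$ is a continuous left inverse of the evaluation map.

It remains to show that $h=f-a$ is zero. Since $\chi_\alpha(h)=0$ for all $\alpha$, $h$ vanishes at jointly nilpotent tuples.
For $X\in D$, the function $t\mapsto h(tX)=\sum_kh_kt^k$ is holomorphic near the closed unit disk. We have $h(X\otimes T)=\sum_kh_k\otimes T^k$ for diagonalizable $T$ of spectral radius less than $1$,
and by continuity also for nilpotent Jordan blocks $T$. Therefore all $h_k$ vanish, and $h(X)=0$.
\end{proof}

Thus the free polydisk is a domain in the geometric sense, and all results of Sections~\ref{sect:Levi}--\ref{sect:real} apply to its HFG algebra.

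\subsection{Free ball}
Let $d\ge 2$ and $D=\{X:\|\sum_iX_iX_i^*\|<1\}$, exhausted by the sets $K_j=\{\|\sum_iX_iX_i^*\|\le r_j^2\}$, where $r_j=1-2^{-j}$. Function theory on this domain was developed by Popescu \cite{Pop}.
On $K_j$ we have $\sum_{|\alpha|=m}\zeta_\alpha\zeta_\alpha^*\le r_j^{2m}$, so
\[
\Bigl\|\sum_{|\alpha|=m}a_\alpha\zeta_\alpha\Bigr\|_j^2\le r_j^{2m}\sum_{|\alpha|=m}|a_\alpha|^2.
\]
The shifts used above, with all weights equal to $r_j$, show that $\|\zeta_\alpha\|_j=r_j^{|\alpha|}$. If $\cO(D)$ were nuclear, then \eqref{nuclear} would give $\sup_m(dr_j^2)^m<\infty$ for all $j$, which is false.
(For Taylor's version of the polydisk algebra, the same phenomenon is observed in \cite{T2,Lum}.) Hence $\cO(D)$ is not HFG.
The envelope of the free ball therefore satisfies the Forster, Cartan-Thullen and Oka-Weil theorems, yet its algebra is not a quotient of any $\cF_N$.
In this sense, the Remmert embedding theorem has no counterpart for noncommutative domains.

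\end{document}
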